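# Onset, Wavenumber and Upper Boundary of Period-2 States in Nonlocally Coupled Dissipative Kicked Rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rings of nonlocally coupled dissipative kicked rotors display a layer of period-2 patterns, known so far from a linear threshold and from simulations. We give a nonlinear theory of this layer, with estimates uniform in the system size. We prove that the linear threshold $K_c$ is the exact onset of period-2 motion about the stationary states, and that the patterns of lowest energy obey a wavenumber constraint independent of the coupling strength $K$. For the parameters studied previously and long coupling range, stable period-2 states exist at every $K$ between $K_c$ and an explicit constant $K^*\approx3.748$, well beyond the reported onset of chaos near $K=3$. On most of this interval their number is $2^{N(1-o(1))}$. Finally, we derive a closed formula for the instability of coherent states, exact at both ends of the phase diagram and accurate to third order near global coupling.

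## I. Introduction

Identical nonlinear elements coupled over a finite range form patterns that are absent under local or global coupling. The standard example is a ring of logistic maps [1]. There, coherent waves occupy tongues in the parameter plane, undergo period doubling, and break up into spatial chaos.

Dissipative kicked rotors behave differently. Period-2 patterns in nearest-neighbor chains were reported in [2], and the alternating state of such chains was analyzed in [3], with its instability located numerically. For nonlocal coupling, Yan [4] derived the coupling $K_c$ at which the synchronized state becomes linearly unstable. Simulations in [4] show a layer of period-2 states above $K_c$. Their wavenumber does not appear to depend on $K$, and the layer ends near $K\approx3$ without a period-doubling cascade. We know of no analytical treatment of this layer for nonlocal coupling.

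Our approach uses an energy whose critical points are period-2 orbits. It is the restriction, to symmetric orbits, of a functional introduced by Litman [5] for gradient descent and extended by Regis [6] to Polyak's heavy-ball iteration. In [5,6] the functional characterizes a given orbit. Here we estimate its minimizers on the ring. This yields the nonlinear onset (Theorem 1), wavenumber selection (Theorem 2), two-cycles beyond the reported boundary of chaos (Theorem 3), and an analytical upper boundary for coherent states (Theorem 4).

Sec. II sets up the model and the energy. Sec. III treats the onset and the wavenumber, and Sec. IV treats multistability and the upper boundary. The proofs are in the appendices. No simulations are used, and all decimals come from the stated formulas.

## II. Model

We consider $N$ rotors on a ring with coupling length $P<N/2$,

$$
\begin{aligned}
p_j(t+1)&=\gamma p_j(t)-K_0\sin\theta_j(t)+K\sum_kG_{jk}\sin(\theta_k(t)-\theta_j(t)),\\
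\theta_j(t+1)&=\theta_j(t)+p_j(t+1)\pmod{2\pi}.
\end{aligned}\tag{1}
$$

Here $G_{jk}=1/(2P)$ if the ring distance between $j$ and $k$ lies in $\{1,\dots,P\}$, and $G_{jk}=0$ otherwise. We put $a=2(1+\gamma)$ and assume $0<\gamma<1$, $0<K_0<a$ and $K>0$. The values $\gamma=0.8$, $K_0=2$ used in [4] are called the *reference parameters*. An overbar denotes an average over sites.

The eigenvalues of $G$ are $g_0=1$ and

$$
g_l=\frac1{2P}\left[\frac{\sin((2P+1)\pi l/N)}{\sin(\pi l/N)}-1\right],\qquad 0<l<N. \tag{2}
$$

Let $g=\min_lg_l<0$ and $\Lambda=1-g\le2$. The linear threshold of [4] is $K_c=(a-K_0)/\Lambda$.

The force in Eq. (1) is $-\nabla V$. We define $V$ and the *energy* $W$ by

$$
V(\theta)=K_0\sum_j(1-\cos\theta_j)+\frac K2\sum_{j,k}G_{jk}[1-\cos(\theta_j-\theta_k)],\qquad W(u)=\frac a2|u|^2-V(u). \tag{3}
$$

Lift the angles to $\mathbb R$ and set $x_t=(-1)^t\theta(t)$. Since $V$ is even, Eq. (1) becomes

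$$
x_{t+1}=x_t+\gamma(x_t-x_{t-1})-\nabla W(x_t). \tag{4}
$$

Each critical point $u\ne0$ of $W$ thus gives a *symmetric cycle* $\theta(t)=(-1)^tu$, $p(t)=2(-1)^tu$, of period 2. Global minimizers of $W$ exist, and we call them *ground states*.

The Hessian $H=\nabla^2V$ satisfies

$$
v\cdot H(u)v=K_0\sum_j v_j^2\cos u_j+\frac K2\sum_{j,k}G_{jk}\cos(u_j-u_k)(v_j-v_k)^2 . \tag{5}
$$

Because $\frac12\sum G_{jk}(v_j-v_k)^2\le\Lambda|v|^2$, we have

$$
H(u)\ge K_0\cos\varphi+K\Lambda\min(0,\cos2\varphi)\qquad\text{if }\|u\|_\infty\le\varphi<\pi/2. \tag{6}
$$

Linearizing Eq. (4) shows that the Floquet multipliers of a symmetric cycle are the numbers $\mu^2$ with

$$
\mu^2-(\lambda-1-\gamma)\mu+\gamma=0,\qquad\lambda\in\operatorname{spec}H(u). \tag{7}
$$

The cycle is therefore exponentially stable if $0<H(u)<a$, and unstable if $H(u)$ has a negative eigenvalue. Every multiplier is positive or has modulus $\gamma$, so a symmetric cycle can undergo neither period doubling nor a Neimark–Sacker bifurcation. This is the mechanism of Swift and Wiesenfeld [7]; see also [8].

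A minimizer of $W$ has $H\le a$ but may be degenerate. We call a symmetric cycle *stable* if it is Lyapunov stable and every nearby orbit converges to a symmetric cycle of the same energy.

**Lemma 1.** *A local minimizer $u\neq0$ of $W$ with $H(u)>0$ gives a stable cycle.*

We also need two-level states $u=\phi\sigma$ with $\sigma\in\{\pm1\}^N$. Let

$$q_j=\tfrac12[1-\sigma_j(G\sigma)_j]$$

be the fraction of neighbors of $j$ with the opposite sign, and let $q$ be its average. For $2\kappa>a-K_0$, define $\phi(\kappa)\in(0,\pi/2)$ and $\eta(\kappa)$ by

$$
a\phi=K_0\sin\phi+\kappa\sin2\phi,\qquad \eta(\kappa)=K_0\cos\phi+2\kappa\cos2\phi. \tag{8}
$$

The first equation appears in [3] for $P=1$. It reads $2\kappa=(a\phi/\sin\phi-K_0)/\cos\phi$, so $\phi(\kappa)$ is unique and increasing.

The function $\eta$ is positive for $\phi\le\pi/4$ and then decreases to $-\infty$ with negative derivative. It has a single zero $\kappa^*$, given by

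$$
a\phi^*\cos2\phi^*+K_0\sin^3\phi^*=0,\qquad \kappa^*=-\frac{K_0\cos\phi^*}{2\cos2\phi^*},\qquad K^*:=2\kappa^*. \tag{9}
$$

For the reference parameters, $\phi^*\approx0.9445$, $\kappa^*\approx1.874$ and $K^*\approx3.748$.

## III. Onset and Wavenumber of Coherent States

### A. Transition from homogeneous states

Linear theory leaves open whether period-2 states of finite amplitude exist below $K_c$, and whether stable ones exist above it.

**Theorem 1.**

*(a) If $K\le K_c$, there is no orbit of minimal period 2 whose time-averaged momenta all lie in $2\pi\mathbb Z$.*

*(b) If $K>K_c$, every ground state is nonzero and satisfies $\overline{1-\cos u}<2(1-K_c/K)$.*

*(c) For $K>K_c$, every ground state is stable provided some $\varphi_0\in[\pi/4,\pi/2)$ satisfies*

$$
K\le a\varphi_0-K_0\sin\varphi_0,\qquad K_0\cos\varphi_0+K\Lambda\cos2\varphi_0>0. \tag{10}
$$

*(d) For the reference parameters and $P\ge150$, every ground state is stable for $K_c<K\le2.1$.*

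Part (a) holds at any amplitude and includes states with the exceptional rotors at $p=\pm2\pi$ seen in [4]. Part (b) shows that the onset is continuous, uniformly in $N$ and $P$.

For the reference parameters, $K_c<1.6$. Taking $\varphi_0=0.95$ in (c) gives stability up to $K=1.79$ on every ring. For $N=100$ and $P=32$, the choice $\varphi_0=1.01$ gives stability up to $K=1.94$.

### B. Wavenumber selection

For a ground state, let $\hat z_l=N^{-1}\sum_je^{iu_j}e^{-2\pi ilj/N}$. We define the normalized power in mode $l\neq0$ and the corresponding mean eigenvalue by

$$
S_l=\frac{|\hat z_l|^2}{\sum_{l'\ne0}|\hat z_{l'}|^2},\qquad g_u=\sum_{l\ne0}S_lg_l .
$$

Let $q_{\max}$ be the largest value of $q$ over all sign patterns. It is the maximum-cut fraction of the coupling graph [9].

**Theorem 2.** *For every $K>K_c$, every ground state satisfies*

$$
g\le g_u\le1-2q_{\max},\qquad g_u-g<\Lambda(1-K_c/K). \tag{11}
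$$

The last inequality says that the power concentrates on the critical modes at onset. The bound $g_u\le1-2q_{\max}$ involves none of $K$, $K_0$ and $\gamma$. It holds the spectrum in place at all couplings, in line with the vertical strips found in [4].

To evaluate it, take $\sigma_j=\operatorname{sign}\cos(2\pi lj/N+\psi)$ and average over $\psi$, as in hyperplane rounding [9]. With $h=N/(2l)$,

$$
1-2q_{\max}\le\frac1P\sum_{d=1}^P\operatorname{tri}(d/h), \tag{12}
$$

where $\operatorname{tri}$ is 2-periodic and equals $1-2|y|$ on $[-1,1]$. Moreover, for $g'>g$, the modes with $g_l<g'$ carry at least the fraction $(g'-g_u)/(g'-g)$ of the power. This has the following consequences for every $K>K_c$.

- For $N=100$ and $P=32$, Eq. (12) gives $g_u\le-0.18$. Here $g_{\pm2}>-0.2170$ and all other $g_l>-0.0863$. Hence more than 71% of the power lies in wavenumber 2.
- For $N=100$ and $P=23$, the three numbers are $-0.1965$, $-0.2436$ and $-0.1005$. Hence more than 67% of the power lies in wavenumber 3.
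- As $P\to\infty$ and $N/P\to\infty$, the choice $h\simeq P/\sqrt2$ gives $g_u\le2\sqrt2-3+o(1)$. The spectrum (2) tends to $\sin x/x\ge-0.2173$, with $x=2\pi lP/N$. Taking $g'=-0.12$, more than half of the power lies at wavelengths between $1.13P$ and $1.76P$.

The first two cases give the wavenumbers observed in [4].

## IV. Multistability and the Upper Boundary

### A. Irregular period-2 states

For a sign pattern $\sigma$, put $\Sigma=\operatorname{diag}\sigma$ and $\epsilon(\sigma)=\|G\Sigma G\|_\infty$, the largest absolute row sum. This quantity is small, for example, when $\sigma$ is nearly balanced on scales much shorter than $P$.

**Theorem 3.** *Let $I\subset(a-K_0,\infty)$ be a compact interval and let $b>0$. Suppose that for all $K\in I$, with $\phi=\phi(K/2)$,*

$$
m:=a(1-\phi\cot\phi)>Kb\max(\cos^2\phi,\sin^2\phi). \tag{13}
$$

*Then there are $\epsilon_0,C>0$, independent of $N$ and $P$, with the following property. If $|g|\le b$, $K\in I$ and $\epsilon=\epsilon(\sigma)\le\epsilon_0$, then $W$ has a nondegenerate local minimizer $u$ with $\|u-\phi\sigma\|_\infty\le C\epsilon$. Its cycle is exponentially stable for $K<K^*-C\epsilon$ and unstable for $K>K^*+C\epsilon$.*

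For the reference parameters, Eq. (13) holds on $I=[2.08,4]$ with $b=0.225$. This interval overlaps the range of Theorem 1(d), which gives our main conclusion.

**Corollary.** *Take the reference parameters and any $K_2<K^*$. There are $P_0$ and $C$ such that, for all $P\ge P_0$ and $N>2P$, system (1) has a stable period-2 orbit at every $K\in(K_c,K_2]$. For $2.08\le K\le K_2$ it has at least*

$$2^N\exp(-CN\ln P/P)$$

*exponentially stable ones.*

Spatial chaos of the kind found in [1] is therefore present in the rotor ring. Its entropy per site is at least $\ln2-O(\ln P/P)$, and it persists above the reported boundary of chaos.

Stability above that boundary can already be seen at the size simulated in [4]. For $N=100$ and $P=32$, the pattern $\sigma_j=(-1)^j$ has $G\sigma=0$, so $\phi(K/2)\sigma$ is an exact critical point. For $3\le K<K^*$ we have $\phi>0.82$ and $m>0.84>K|g|$. The formulas of Appendix D then give $\nabla^2W\ge m+Kg>0$ and $H\ge\eta(K/2)>0$, so this cycle is exponentially stable.

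### B. Instability of coherent states

The upper boundary for coherent states is governed by the fraction $q$ of antiphase links.

**Theorem 4.**

*(a) Suppose that a sign pattern satisfies $G\sigma=g\sigma$, so that $q=\Lambda/2$. Then $\phi(Kq)\sigma$ is a ground state for every $K>K_c$. It is stable for $K<\kappa^*/q$ and unstable for $K>\kappa^*/q$.*

*(b) Let $N=4h$, let $\sigma$ consist of four equal arcs of alternating sign (wavenumber 2), and put $\delta=1-2P/N$. Fix a compact interval $I\subset(a-K_0,\infty)$. For sufficiently small $\delta$ and all $K\in I$, Theorem 3 gives a cycle with this sign pattern. It is exponentially stable for $K<K_{\rm up}-C\delta^3$ and unstable for $K>K_{\rm up}+C\delta^3$, where $C$ is independent of $N$ and $P$, and*

$$
K_{\rm up}=\frac{\kappa^*}{q},\qquad q=\frac12+\frac1{2P}\left[1+\frac{(P-h)(2h-P-1)}h\right]. \tag{14}
$$

Part (a) covers both ends of the diagram in [4]. For $P=1$ and even $N$, the boundary is $K=\kappa^*$. This determines the stability curve of the alternating state, obtained numerically in [3]. For $P=N/2-1$ and $4\mid N$, the boundary is $K=K^*(1-2/N)$, which is $3.673$ at $N=100$ for the reference parameters.

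Extrapolating Eq. (14) to $N=100$ and $P=32$ gives $3.18$, compatible with the reported value near 3. This extrapolation lies outside what is proved.

## V. Conclusion

We have replaced the linear description of the period-2 layer by nonlinear statements that are uniform in the system size. The threshold $K_c$ is sharp, and the wavenumber of ground states is constrained by the coupling graph alone. The instability of coherent states is given by $Kq=\kappa^*$ in the cases of Theorem 4. For the reference parameters and long coupling range, stable period-2 motion exists at every coupling from $K_c$ up to $K^*$, beyond the point where simulations become chaotic.

Several questions remain open. For general $P/N$ we have not proved that ground states stay stable between $K=2.1$ and the observed boundary. Our results also say nothing about basin sizes, so they do not conflict with the dominance of coherent or chaotic states in simulations. Finally, Eq. (7) excludes period doubling only for symmetric cycles, and the dynamics after symmetry breaking is not treated here.

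## Appendix A: Stability of degenerate minimizers

We prove Lemma 1 by a finite-length argument of the type used in [11]. Let $L=\nabla^2W(u)$, so that $0\le L<a$. Put $y=\nabla W(x_t)$, $e=x_t-x_{t-1}$ and $\rho^2=|y|^2+|e|^2$. A prime denotes the next time step. As $(x_t,x_{t-1})\to(u,u)$,

$$
e'=\gamma e-y,\qquad y'=y+Le'+o(\rho),\qquad W'-W=y\cdot e'+\tfrac12e'\cdot Le'+o(\rho^2).
$$

Let the subscripts 0 and 1 denote components in the kernel and the range of $L$.

On the range, the linear part of $(y_1,e_1)\mapsto(y_1',e_1')$ has the eigenvalues $\mu$ of Eq. (7), all inside the unit circle. So there is a positive definite quadratic form $Q(y_1,e_1)$ that decreases under this linear map by any prescribed multiple of $|y_1|^2+|e_1|^2$.

On the kernel, $y_0=\gamma e_0-e_0'$, and hence

$$y_0\cdot e_0'\le\tfrac\gamma2|e_0|^2-(1-\tfrac\gamma2)|e_0'|^2.$$

Take the prescribed multiple large and set $E=W-W(u)+\frac12|e_0|^2+Q\ge0$. Near $(u,u)$, for some $c>0$,

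$$
E'-E\le-\tfrac{1-\gamma}2\left(|e_0|^2+|e_0'|^2\right)-|y_1|^2-|e_1|^2+o(\rho^2)\le-c\rho^2 .
$$

Since $W$ is analytic, Łojasiewicz's inequality [10] gives $|W-W(u)|^\vartheta\le C|\nabla W|$ near $u$ for some $\vartheta\in[\frac12,1)$. Hence $E^\vartheta\le C'\rho$. If $E=0$, the orbit is stationary. Otherwise, concavity gives

$$
E^{1-\vartheta}-(E')^{1-\vartheta}\ge(1-\vartheta)E^{-\vartheta}(E-E')\ge c'|e'| .
$$

As long as the orbit stays near $(u,u)$, its total length is thus at most $E(0)^{1-\vartheta}/c'$. An orbit starting close enough therefore never leaves, and it converges to a critical point. Łojasiewicz's inequality shows that the limit has energy $W(u)$. ∎

## Appendix B: Onset and energy bounds

*Proof of Theorem 1(a).* Write $p(1)=2\pi n+v$ and $p(0)=2\pi n-v$ with $n\in\mathbb Z^N$. Subtracting the two momentum equations gives

$$av=\nabla V(\theta(0)+v)-\nabla V(\theta(0)).$$

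If $v\ne0$, Eq. (5) yields

$$
a|v|^2=\int_0^1v\cdot H(\theta(0)+sv)v\,ds<(K_0+K\Lambda)|v|^2 .
$$

The inequality is strict because $\cos(\theta_j(0)+sv_j)<1$ for almost every $s$ when $v_j\ne0$. Hence $K>K_c$. If $v=0$, the orbit is a fixed point. ∎

*Proof of Theorems 1(b) and 2.* Define

$$
f(\kappa)=\max_{0\le\psi\le\pi}\left[K_0(1-\cos\psi)+\kappa\sin^2\psi-\tfrac a2\psi^2\right].
$$

This function vanishes for $2\kappa\le a-K_0$. For larger $\kappa$ it is positive and strictly increasing, with maximizer $\phi(\kappa)$. Testing $W$ on the states $\psi\sigma$ gives $\min W\le-Nf(Kq_{\max})$.

Let $K>K_c$. Then $\nabla^2W(0)$ has a negative eigenvalue, so a ground state has $W(u)<0$. Its phases $e^{iu_j}$ are not all equal, since otherwise $W\ge\frac12(a-K_0)|u|^2$. Thus $S_l$ is well defined.

Define $\psi\in[0,\pi]$ by $\cos\psi=\overline{\cos u}$. The function $\arccos^2$ is convex on $[-1,1]$ and $u_j^2\ge\arccos^2(\cos u_j)$, so $\overline{u^2}\ge\psi^2$. By Parseval's identity,

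$$
\frac1N\sum_{j,k}G_{jk}[1-\cos(u_j-u_k)]=(1-g_u)(1-|\hat z_0|^2)\le(1-g_u)\sin^2\psi .
$$

Consequently,

$$
0<-\frac{W(u)}N\le K_0(1-\cos\psi)+\frac{K(1-g_u)}2\sin^2\psi-\frac a2\psi^2\le f\!\left(\frac{K(1-g_u)}2\right). \tag{B1}
$$

Positivity gives $K(1-g_u)>a-K_0=\Lambda K_c$. Comparison with $f(Kq_{\max})$ and strict monotonicity give $1-g_u\ge2q_{\max}$. This proves Eq. (11).

Finally, put $\tau=1-\cos\psi$. Using $\psi^2\ge2\tau$ and $1-g_u\le\Lambda$ in Eq. (B1) gives

$$0<\Lambda(K-K_c)\tau-\tfrac12K\Lambda\tau^2,$$

which is Theorem 1(b). ∎

## Appendix C: Amplitude of ground states

After a translation and a change of sign, assume $u_0=\varphi:=\|u\|_\infty$. Put $\Delta_k=\varphi-u_k$. The equation $\partial_0W=0$ reads

$$
a\varphi-K_0\sin\varphi=K\Gamma,\qquad\Gamma=\sum_kG_{0k}\sin\Delta_k\le1. \tag{C1}
$$

The left side increases with $\varphi$. So Eq. (10) gives $\varphi\le\varphi_0$, and Eq. (6) with Lemma 1 proves Theorem 1(c).

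For part (d), take the reference parameters, $K\le2.1$ and $P\ge150$. Eq. (C1) gives $\varphi<1.08$. We suppose $\varphi\ge1$ and derive a contradiction.

*Rotors near the maximum are aligned with it.* Let $z_j=e^{iu_j}$, $Z=Gz$, $d_k=|z_k-z_0|$ and $\beta=-\operatorname{Im}Z_0/\sin\varphi\le1$. Each $u_j$ is a global minimizer of

$$\Phi_j(x)=\tfrac a2x^2+K_0\cos x+K\operatorname{Re}(e^{-ix}Z_j).$$

Stationarity at site 0 gives $K_0+K\operatorname{Re}Z_0=a\varphi/\sin\varphi-K\beta\cos\varphi$. Convexity of $\arccos^2$ gives

$$\tfrac12(x^2-\varphi^2)\ge-\frac{\varphi}{\sin\varphi}(\cos x-\cos\varphi).$$

Together these imply $\Phi_0(x)-\Phi_0(\varphi)\ge K\beta[1-\cos(\varphi-x)]$. Setting $x=u_k$ and adding $\Phi_k(\varphi)-\Phi_k(u_k)\ge0$, we obtain

$$
\tfrac12\beta d_k^2\le\operatorname{Re}\left[(z_k-z_0)^*(Z_0-Z_k)\right].
$$

For $0<|k|\le P$, the quantity $2P(Z_0-Z_k)$ equals $z_k-z_0$ plus $|k|$ differences $z_i-z_{i'}$, each of modulus at most $2\sin\varphi$. Therefore

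$$
(\beta-1/P)\,d_k\le2|k|\sin\varphi/P. \tag{C2}
$$

*Alignment lowers the force.* Put $\psi=0.19$, $\omega=\pi/2-\psi$ and $D=|e^{i\omega}-1|$, so that $D^2=2-2\sin\psi$. From $\sum_kG_{0k}\cos\Delta_k=\Gamma\cot\varphi-\beta$ we get

$$
R:=\sum_kG_{0k}[1-\cos(\omega-\Delta_k)]=1-\Gamma\frac{\sin(\varphi+\psi)}{\sin\varphi}+\beta\sin\psi. \tag{C3}
$$

By the triangle inequality, $1-\cos(\omega-\Delta_k)\ge\frac12(D-d_k)_+^2$. If $\beta'=\beta-1/P>0$, then Eq. (C2) and $D<2\sin\varphi$ give

$$
R\ge\frac1{2P}\sum_{k=1}^P\left(D-\frac{2k\sin\varphi}{\beta'P}\right)_+^2\ge\frac{\beta'D^3}{12\sin\varphi}-\frac{D^2}{2P}.
$$

Since $D^3/(12\sin\varphi)>0.195>\sin\psi$, it follows that $R\ge\beta\sin\psi-1/P$. This inequality is trivial if $\beta'\le0$. Inserting it in Eq. (C3) and using Eq. (C1),

$$
\left(\frac{a\varphi}{\sin\varphi}-K_0\right)\sin(\varphi+\psi)\le K\left(1+\frac1P\right)\le2.114 .
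$$

The left side increases on $[1,1.08]$ and exceeds $2.115$ at $\varphi=1$. This contradiction shows that $\varphi<1$.

*The spectrum.* In Eq. (2), take $l\le N/2$, and put $y=\pi l/N$ and $x=(2P+1)y$. For $x\le3\pi$ we have $\sin y\ge0.9998y$ and $\sin x/x\ge-0.2173$, so $g_l>-0.222$. For $x\ge3\pi$, the bound $\sin y\ge2y/\pi$ gives $g_l>-0.18$. Thus

$$
|g|\le0.225\qquad(P\ge150). \tag{C4}
$$

Eq. (6) now gives $H\ge2\cos1+2.1\times1.225\cos2>0.01$, and Lemma 1 applies. ∎

## Appendix D: Construction and counting of irregular states

*Proof of Theorem 3.* Write $c=\cos\phi$ and $s=\sin\phi$. All constants below depend only on $\gamma$, $K_0$, $I$ and $b$. Applying $G\Sigma G$ to the constant vector gives $\|G\sigma\|_\infty\le\epsilon$, so $|q_j-\frac12|\le\epsilon/2$. Direct differentiation gives

$$
\begin{aligned}
\partial_jW(\phi\sigma)&=-K\sigma_j(q_j-\tfrac12)\sin2\phi,\\
\nabla^2W(\phi\sigma)&=L_0+Ks^2\operatorname{diag}(2q_j-1),\\
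L_0&=m+KT,\qquad T=c^2G+s^2\Sigma G\Sigma .
\end{aligned}
$$

*Positivity of $L_0$.* The matrices $X=c^2G$ and $Y=s^2\Sigma G\Sigma$ are bounded below by $-\tau_0$, where $\tau_0=b\max(c^2,s^2)$. Since $G\Sigma G$ is symmetric, $\|XY\|_2\le\epsilon$. If $Tv=-\tau v$ with $v\neq0$ and $\tau>\tau_0$, then

$$(X+\tau)(Y+\tau)v=XYv,$$

so $(\tau-\tau_0)^2\le\epsilon$. By Eq. (13), for small $\epsilon$ there are constants $0<\alpha<M$ with $\alpha\le L_0\le M$ and $m\ge\alpha$.

*Inverse in the maximum norm.* We argue as for band matrices [12]. Put $B=1-L_0/M$, so that $L_0^{-1}=M^{-1}\sum_{n\ge0}B^n$ and $\|B\|_2\le1-\alpha/M$.

The entry $(TB^nv)_j$ depends on at most $2(n+1)P+1$ components of $v$. Each row of $T$ has Euclidean norm at most $(2P)^{-1/2}$, because $|T_{jk}|\le G_{jk}$. Hence

$$\|TB^n\|_\infty\le\sqrt{n+2}\,(1-\alpha/M)^n.$$

Summing over $n$ and using $L_0^{-1}=m^{-1}(1-KTL_0^{-1})$ gives $\|L_0^{-1}\|_\infty=O(1)$.

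*Existence.* By Eq. (5), the Hessian is Lipschitz in the maximum norm, uniformly in $N$ and $P$. Thus $u\mapsto u-L_0^{-1}\nabla W(u)$ is a contraction of a ball of radius $O(\epsilon)$ about $\phi\sigma$. Its fixed point is a critical point. For small $\epsilon$, we have $\nabla^2W\ge\alpha/2$ at all points within $O(\epsilon)$ of $\phi\sigma$, so $H(u)<a$.

*Stability.* In Eq. (5), discard the links between equal signs and use $(v_j-v_k)^2\le2v_j^2+2v_k^2$ on the others. For the upper bound, test with $v=\sigma$. This gives

$$
K_0c+2K\max_jq_j\,\min(0,\cos2\phi)\le\lambda_{\min}H(\phi\sigma)\le K_0c+2Kq\cos2\phi .
$$

Since $H(u)=H(\phi\sigma)+O(\epsilon)$, we have $H(u)>0$ when $\phi\le\pi/4$. Otherwise $\lambda_{\min}H(u)=\eta(K/2)+O(\epsilon)$. The only zero of $\eta(K/2)$ is the simple zero at $K^*$, and the claim follows from Eq. (7). ∎

*Proof of the Corollary.* We first check Eq. (13) for $2.08\le K\le4$ and $b=0.225$. Eq. (8) gives $\phi>0.54$. The inequality $\phi\cot\phi\le1-\phi^2/3$ gives $m\ge1.2\phi^2$ and

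$$
Kc^2=a\phi\cot\phi-K_0c\le1.6-0.2\phi^2 .
$$

Hence $bKc^2<1.2\phi^2$, because $\phi^2>0.29$. Also $bKs^2\le0.9\phi^2$. So Eq. (13) holds, and by Eq. (C4) Theorem 3 applies for $P\ge150$. Decrease $\epsilon_0$ until $C\epsilon_0<\min(0.54,K^*-K_2)$.

Put $n=\lfloor\epsilon_0P/13\rfloor$, which is positive for large $P$. Divide the ring into blocks of length $2n$ and a shorter remainder. Consider all patterns that sum to zero on each full block. Their sum over any arc is at most $4n$ in modulus.

The common neighbors of two sites form at most two arcs, with at most two points removed. Therefore

$$|(G\Sigma G)_{jk}|\le\frac{8n+2}{4P^2}.$$

Each row has at most $5P$ nonzero entries, so $\epsilon(\sigma)\le13n/P\le\epsilon_0$.

Since $\binom{2n}n\ge4^n/(2n+1)$, there are at least $2^N(2n+1)^{-N/(2n)}$ such patterns. They give distinct exponentially stable cycles, except that $\sigma$ and $-\sigma$ may give the same one. This proves the count. Theorem 1(d) covers the remaining range $K_c<K\le2.1$. ∎

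## Appendix E: Upper boundary of coherent states

*Proof of Theorem 4(a).* By Eq. (B1), $\min W\ge-Nf(K\Lambda/2)$. The state $u=\phi(Kq)\sigma$ attains this bound, so it is a ground state. Eq. (6) gives $H(u)>0$ whenever $\eta(Kq)>0$, and Lemma 1 then applies. Conversely, $\sigma\cdot H(u)\sigma=N\eta(Kq)$, which is negative for $Kq>\kappa^*$. ∎

*Proof of Theorem 4(b).* Let $\Pi$ be the projection onto constant vectors. Then $\|G-\Pi\|_\infty=2\delta$ and $\Pi\Sigma\Pi=0$. Hence $|g|\le2\delta$ and $\epsilon\le4\delta$, so Theorem 3 applies for small $\delta$. It settles stability outside any fixed small neighborhood of $K^*$, and we work inside such a neighborhood. Summing the correlations $\overline{\sigma_j\sigma_{j+d}}=\operatorname{tri}(d/h)$ over $1\le d\le P$ gives the value of $q$ in Eq. (14).

Since $\sum_j\sigma_j=0$ and $\sigma_{j+N/2}=\sigma_j$,

$$
2P(G\sigma)_j=-\sigma_j-\sum_{|d|<N/2-P}\sigma_{j+d}.
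$$

Thus $q_j=\frac12+O(\delta)$ everywhere, and $q_j$ takes a single value outside a set of at most $4\delta N$ sites near the four walls. Therefore

$$\nu^2:=\overline{(q_j-q)^2}=O(\delta^3).$$

Put $\chi=\phi(Kq)$ and $u_j=\sigma_j(\chi+r_j)$. We have $\partial_jW(\chi\sigma)=-K\sigma_j(q_j-q)\sin2\chi$. Both $u$ and $\chi\sigma$ lie within $O(\delta)$ of $\phi(K/2)\sigma$, where $\nabla^2W\ge\alpha/2$. Hence $\overline{r^2}=O(\nu^2)$.

In the identity $\sum_j\sigma_j\partial_jW(u)=0$, the links between equal signs cancel. What remains is

$$
\overline{a(\chi+r)-K_0\sin(\chi+r)}=\frac KN\sum_{\sigma_j\ne\sigma_k}G_{jk}\sin(2\chi+r_j+r_k).
$$

Expand in $r$ and use $\overline{q_jr_j}=q\bar r+O(\nu^2)$. This gives $[a-\eta(Kq)]\bar r=O(\nu^2)$. Since $\eta(Kq)$ is small near $K^*$, we conclude that $\bar r=O(\nu^2)$.

Now expand

$$
(H\sigma)_j=\sigma_j\Big[K_0\cos(\chi+r_j)+2K\sum_{k:\,\sigma_k\ne\sigma_j}G_{jk}\cos(2\chi+r_j+r_k)\Big]
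$$

in the same way. The Rayleigh quotient $\varrho=\sigma\cdot H\sigma/N$ and its residual satisfy

$$
\varrho=\eta(Kq)+O(\nu^2),\qquad |(H-\varrho)\sigma|^2/N=O(\nu^2).
$$

With $c$ and $s$ as in Appendix D, $H$ lies within $O(\delta)$ of

$$K_0c+Kc^2-Kc^2\Pi-Ks^2\Sigma\Pi\Sigma.$$

The lowest eigenvalue of this matrix is simple, with eigenvector $\sigma$. Its gap $K(s^2-c^2)$ is bounded below, because $\phi^*>\pi/4$. So the second eigenvalue $\lambda_2$ of $H$ exceeds $\varrho$ by a fixed amount. Temple's inequality [13], valid whenever $\varrho<\lambda_2$, states that

$$
\varrho-\frac{|(H-\varrho)\sigma|^2}{N(\lambda_2-\varrho)}\le\lambda_{\min}H\le\varrho .
$$

It gives $\lambda_{\min}H=\eta(Kq)+O(\delta^3)$. Since $\eta'(\kappa^*)<0$ and $H<a$, the result follows from Eq. (7). ∎
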